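# The non-crossing probability of two directed polymers in a random medium: exact distribution at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain, at every time, the distribution of the probability that two continuum directed polymers in the same random potential avoid each other, jointly with the free energy of one polymer. It is given by a single integral of Fredholm determinants, whose Airy kernel is deformed by a ratio of Gamma functions. The proof rests on an identity between Baxter operators of the Toda chain and uses no replicas. At large time we prove the $1/t$ decay of all moments of positive real order, and we find the $t^{-5/3}$ correction to every integer moment.

***Introduction. —*** The free energy of one directed polymer with fixed endpoints in $1+1$ dimensions has an exactly known distribution. It is a Fredholm determinant at all times and tends to the Tracy–Widom law [1]. Much less is known about two polymers competing for the same potential.

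Let $Z_\eta(x;y|t)$ solve $\partial_tZ_\eta=\partial_y^2Z_\eta+\sqrt{2\bar c}\,\eta Z_\eta$ with initial condition $\delta(x-y)$, where $\eta$ is space-time white noise. De Luca and Le Doussal [2] introduced the rescaled non-crossing probability of two polymers with nearby endpoints,

$$
p=\lim_{\epsilon\to0}\frac1{4\epsilon^2}\left[1-\frac{Z_\eta(\epsilon;-\epsilon|t)\,Z_\eta(-\epsilon;\epsilon|t)}{Z_\eta(\epsilon;\epsilon|t)\,Z_\eta(-\epsilon;-\epsilon|t)}\right].
$$

This limit exists, is positive and has all moments [4]. We set $\bar c=1$, the general case following from $t\to\bar c^2t$ and $p\to p/\bar c^2$. We denote disorder averages by a bar and write

$$
Z=e^{t/12}Z_\eta(0;0|t),\qquad h(t)=\overline{\ln Z}.
$$

Ref. [2] computed $\overline p$ and $\overline{p^2}$ at all times and $\overline{p^3}$ at large time, and left the full distribution open. Its sequel [3] found by replicas the leading term $\gamma_m/t$ of every integer moment, and inferred a large-time tail. Later replica work treated right tails of multi-polymer free energies, and two polymers on a cylinder [5].

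On the rigorous side, $-\ln p$ is the gap between the top two curves of the KPZ line ensemble [6]. It therefore rescales at large time to the first gap of the Airy point process [7]. Dauvergne and Syed computed the first exponential moment of every gap [8]. To our knowledge, no formula for the distribution of $p$ at finite time was available.

In this Letter we give such a formula and extract its large-time behavior. The proofs are in the Supplementary Material.

***Exact distribution. —*** For $\operatorname{Re}a>0$ define

$$
A_a(r)=\int_{\frac14+i\mathbb R}\frac{dz}{2\pi i}\,e^{tz^3/3-rz}\,\frac{\Gamma(a+z)}{\Gamma(a^*-z)},\qquad
\mathcal K_a(x,y)=\int_0^\infty A_a(x+s)A_a(y+s)^*\,ds .
$$

With the Fermi factor $f_u(x)=ue^x/(1+ue^x)$, set

$$
D_a(u)=\operatorname{Det}(1-f_u\mathcal K_a)_{L^2(\mathbb R)},\qquad
h_a=\int_0^\infty\frac{du}{u}\,\big[e^{-u}-D_a(u)\big].
$$

Without the Gamma functions, $\mathcal K_a$ would be the rescaled Airy kernel, and these two quantities would equal $\overline{e^{-uZ}}$ and $h(t)$ [1]. Thus $h_a$ is a deformed average free energy. A similar ratio of Gamma functions appears, inverted, for Brownian initial conditions [9].

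**Theorem 1.** *Let $t,u,\nu>0$ and $a=\nu/2+i\kappa$. With $I_\nu,K_\nu$ the modified Bessel functions,*

$$
\nu\;\overline{\exp\Big(-uZp-\frac2{uZ}\Big)\,I_\nu\Big(\frac2{uZ}\Big)}=\int_{-\infty}^{\infty}\frac{d\kappa}{2\pi}\,\big[D_a(u)-D_{a+1}(u)\big],\tag{1}
$$

$$
\mathcal G(\nu)\equiv2\nu\;\overline{I_\nu(2\sqrt p)\,K_\nu(2\sqrt p)}=\int_{-\infty}^{\infty}\frac{d\kappa}{2\pi}\,\big[h_{a+1}-h_a\big].\tag{2}
$$

*Both integrands are nonnegative. Eq. (1) determines the joint law of $(Z,p)$, and Eq. (2) determines the law of $p$.*

To invert (2), use $2I_\nu(x)K_\nu(x)=\int_0^\infty e^{-\nu\tau}J_0(2x\sinh\frac\tau2)\,d\tau$. This gives

$$
\mathcal G(\nu)=\nu\int_0^\infty e^{-\nu\tau}\mathcal J(\tau)\,d\tau,\qquad
\mathcal J(\tau)=\overline{J_0\big(4\sqrt p\,\sinh\tfrac\tau2\big)}.\tag{3}
$$

The law of $\sqrt p$ follows by one Laplace and one Hankel inversion. Ref. [2] found that the second moment of $p$ is fixed by the average free energy. Eq. (2) extends this relation to the whole distribution.

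***Toda chain and Baxter operators. —*** We start from the log-gamma polymer. The law of its multi-path free energies $x_1,\,x_1+x_2,\dots$ is built from eigenfunctions of the quantum Toda chain [10]. Known determinantal formulas come from Stade's integral [11] for $e^{-ue^{x_1}}$, and so give access to $x_1$ only.

We conjugate this observable by a ratio of Baxter operators. The result is $e^{-ue^{x_2}}$ times a Bessel heat kernel in $x_1$. On the spectral side, the conjugation multiplies each mode by $\Gamma(a+z)/\Gamma(a^*-z)$, so the determinant survives. Integrating over $\operatorname{Im}a$ selects the diagonal of the heat kernel, which is an ordinary function of $x_1$ and $x_2$. The continuum limit then gives (1).

***Moments and tail of $p$. —*** Let $\overline{\chi_2}\approx-1.771$ be the mean of the GUE Tracy–Widom law, and put

$$
\gamma_m=\frac{\Gamma(m)^4}{2\,\Gamma(2m)},\qquad\zeta_m=\sum_{j=1}^{m-1}\frac1{j^2}.
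$$

**Theorem 2.** *As $t\to\infty$, for every integer $m\ge1$,*

$$
\overline{p^m}=\gamma_m\Big[\frac1t-\zeta_m\Big(6h''+\frac{12h'}t\Big)\Big]+O(t^{-2})
=\gamma_m\Big[\frac1t-\frac{8\,\zeta_m\overline{\chi_2}}{3\,t^{5/3}}\Big]+o(t^{-5/3}).\tag{4}
$$

*For all real $m>0$ and $y>0$,*

$$
t\,\overline{p^m}\to\gamma_m,\qquad t\operatorname{Prob}(p>y)\to2\int_y^\infty K_0(2\sqrt p)^2\,\frac{dp}p .\tag{5}
$$

***Comparison with replica results. —*** For $m=1,2$, the first form of (4) without its remainder is exactly the all-time result of [2], whose free energy is $h-t/12$. For $m=3$ it gives $\frac1{15t}-\frac29\overline{\chi_2}\,t^{-5/3}$, also in agreement with [2]. These are independent checks of Theorem 1.

The leading coefficients are those of [3]. The tail (5) equals the one proposed there, by the identity $K_0(x)^2=2\int_0^\infty K_0(2x\cosh w)\,dw$. Both are now proved. The corrections for $m\ge4$ are new, for instance $\overline{p^4}\simeq\frac9{70t}-\frac7{15}\overline{\chi_2}\,t^{-5/3}$.

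***Conclusions. —*** We determined the distribution of the non-crossing probability at all times. Equivalently, we found the joint one-point law of the top two curves of the KPZ line ensemble. We have not treated separated endpoints or more than two polymers. Repeated conjugation by Baxter operators is a natural approach to the latter.

---

# Supplementary Material

The five sections contain:

- bounds on the Fredholm determinants;
- the extension of Stade's integral;
- an exact formula for the log-gamma polymer;
- the continuum limit, which proves Theorem 1;
- the large-time expansion, which proves Theorem 2.

Vertical contours are oriented upward, and $C$ denotes constants.

## I. Fredholm determinants

Let $0<\delta\le\frac14$. Let $W$ be analytic and polynomially bounded on $0\le\operatorname{Re}z\le\delta$, and in $L^1\cap L^2$ on the line $\operatorname{Re}z=\delta$. Put

$$
A(r)=\int_{\delta+i\mathbb R}\frac{dz}{2\pi i}\,W(z)e^{-rz}.
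$$

Let $B[W]:L^2(\mathbb R_+)\to L^2(\mathbb R)$ have kernel $\sqrt{f_u(x)}\,A(x+s)$. By $\ln(1+y)\le y^{2\delta}/2\delta$ and Plancherel, its Hilbert–Schmidt norm obeys

$$
\|B\|_2^2=\int\ln(1+ue^r)\,|A(r)|^2dr\le\frac{u^{2\delta}}{2\delta}\int\frac{dk}{2\pi}\,|W(\delta+ik)|^2.\tag{S1}
$$

Suppose also that $|W|=1$ on $i\mathbb R$, and define $\mathcal K$ and $D$ from $A$ as in the text. In Fourier space, $\mathcal K$ is the orthogonal projection onto $WH^2$, where $H^2$ is the Hardy space of the right half-plane. Hence $0\le BB^*\le1$, and $D=\operatorname{Det}(1-BB^*)$ satisfies

$$
\max(0,1-\|B\|_2^2)\le D(u)\le e^{-\|B\|_2^2}.\tag{S2}
$$

Now expand $\operatorname{Det}(1-B^*B)$, using $1/W(v)=W(-v^*)^*$ and $\int f_u(x)e^{-sx}dx=\pi u^s/\sin\pi s$. With $F(z)=u^zW(z)$ and $\operatorname{Re}z_i=-\operatorname{Re}v_i=\delta$, this gives

$$
D=\sum_{n\ge0}\frac{(-1)^n}{n!}\int\prod_{i=1}^n\left[\frac{dv_i\,dz_i}{(2\pi i)^2}\,\frac{\pi}{\sin\pi(z_i-v_i)}\frac{F(z_i)}{F(v_i)}\right]\det\Big[\frac1{z_i-v_j}\Big].\tag{S3}
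$$

**Lemma 1.** *(i) $D_{a+1}(u)\le D_a(u)$.*

*(ii) Let the functions $k\mapsto W(ik/\ell)$, $\ell>0$, belong to a family that is equicontinuous on compact sets. Then $\|B\|_2^2\ge\ell^{-1}\ln(1+ue^{-R\ell})$, with $R$ depending only on the family.*

*Proof.* (i) The symbols satisfy $W_a=W_{a+1}\,(a^*-z)/(a+z)$. The last factor is bounded and analytic for $\operatorname{Re}z>0$. Thus $W_aH^2\subset W_{a+1}H^2$, that is, $\mathcal K_a\le\mathcal K_{a+1}$.

(ii) As a distribution, $\ell A(\ell r)$ is the Fourier transform of $W(ik/\ell)$. The closure of the family is compact for locally uniform convergence, and consists of functions of modulus one. The transform of such a function is not in $L^2$. So its pairing with some $\phi\in C_c^\infty$ of unit $L^2$ norm exceeds $1$ in modulus, and this persists in a neighborhood.

By compactness, finitely many $\phi$ suffice. They are all supported in some interval $(-R,\infty)$. Hence $\int_{-R\ell}^\infty|A|^2\ge1/\ell$, and (S1) gives the claim. ∎

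In particular, $1-D_a\le C\sqrt u$ and $D_a\le C/u$, so $h_a$ is finite.

## II. Extension of Stade's integral

Let $\Psi_\lambda(x)$, $x\in\mathbb R^N$, be the class-one $GL(N)$ Whittaker functions in Givental's normalization. They equal $e^{\lambda x}$ for $N=1$ and decay away from the chamber $x_1>\dots>x_N$. A scalar index means that all $\lambda_i$ are equal. Write $\langle\phi_1,\phi_2\rangle=\int\phi_1\phi_2\,dx$. We use four standard facts [10–12].

**(a)** $|\Psi_\lambda|\le\Psi_{\operatorname{Re}\lambda}$, $\ \Psi_{\lambda+c}=e^{c\sum x_i}\Psi_\lambda$, and $\Psi_\lambda(x)=\Psi_{-\lambda}(-x_N,\dots,-x_1)$.

**(b)** The Baxter kernel

$$
Q_a(x,y)=\exp\Big[a\sum_{i=1}^N(x_i-y_i)-\sum_{i=1}^Ne^{x_i-y_i}-\sum_{i=1}^{N-1}e^{y_{i+1}-x_i}\Big]
$$

and its transpose satisfy $Q_a\Psi_\lambda=\prod_i\Gamma(a-\lambda_i)\,\Psi_\lambda$ and $Q_a^T\Psi_\lambda=\prod_i\Gamma(a+\lambda_i)\,\Psi_\lambda$. Each holds when the Gamma arguments have positive real parts.

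**(c)** For $\operatorname{Re}(\lambda_i+\mu_j)>0$, Stade's integral is

$$
\langle\Psi_\lambda,e^{-ue^{x_1}}\Psi_\mu\rangle=u^{-\sum(\lambda_i+\mu_i)}\prod_{i,j}\Gamma(\lambda_i+\mu_j).
$$

**(d)** The map $\phi\mapsto\langle\Psi_\lambda,\phi\rangle$ is an isometry from $L^2(\mathbb R^N)$ to $L^2((i\mathbb R)^N,s_N\,d\lambda)$, where

$$
s_N(\lambda)=\frac1{(2\pi i)^NN!}\prod_{i\ne j}\frac1{\Gamma(\lambda_i-\lambda_j)}.
$$

Put $r=e^{-x_1}/u$ and $r'=e^{-x_1'}/u$. For $N\ge2$ define

$$
M^{a,b}(x_1,x_1')=e^{-r-r'}\sum_{n\ge0}\frac{r^{a+n}\,r'^{\,b+n}}{n!\,\Gamma(a+b+n)}
=\Big(\frac r{r'}\Big)^{\frac{a-b}2}\sqrt{rr'}\,e^{-r-r'}I_{a+b-1}(2\sqrt{rr'}),
$$

$$
(\mathcal M^{a,b}\phi)(x)=e^{-ue^{x_2}}\int M^{a,b}(x_1,x_1')\,\phi(x_1',x_2,\dots,x_N)\,dx_1'.
$$

For $a=b$ real, $M^{a,a}$ is the symmetric Bessel heat kernel at time $u$. So $\mathcal M^{a,a}$ is a semigroup in $u$.

**Lemma 2.** *Let $a,b$ be real with $a+b>0$. Then $Q_b\,\mathcal M^{a,b}\,Q_a^T=Q_a^T\,e^{-ue^{x_1}}\,Q_b$ as kernels. If moreover $-b<\operatorname{Re}\lambda_i<a$, $\,-a<\operatorname{Re}\mu_i<b$ and $\operatorname{Re}(\lambda_i+\mu_j)>0$, then*

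$$
\langle\Psi_\lambda,\mathcal M^{a,b}\Psi_\mu\rangle=u^{-\sum(\lambda_i+\mu_i)}\prod_{i,j}\Gamma(\lambda_i+\mu_j)\prod_i\frac{\Gamma(a-\lambda_i)\,\Gamma(b-\mu_i)}{\Gamma(b+\lambda_i)\,\Gamma(a+\mu_i)},\tag{S4}
$$

*and the integral converges absolutely.*

*Proof.* We adapt the usual proof that Baxter operators commute [12]. Evaluate both kernels at $(x,x')$. Set $\sigma=a+b$, $X_i=e^{x_i}$, $X_i'=e^{x_i'}$, and

$$
S_i=X_i+X_i',\qquad R_i=\frac{S_i}{X_iX_i'}+u\,\delta_{i1},\qquad L_\sigma(R,S)=\int e^{\sigma y-Re^y-Se^{-y}}dy .
$$

On the right side the intermediate integrals factorize, and the kernel equals

$$
\Gamma(\sigma)R_N^{-\sigma}\prod_{i=1}^NX_i^{-a}X_i'^{-b}\prod_{i=1}^{N-1}L_\sigma(R_i,S_{i+1}).
$$

On the left side, the two variables in $M^{a,b}$ are integrated term by term. They contribute

$$
u^\sigma\sum_{n\ge0}\frac{\Gamma(\sigma+n)}{n!}\big[(1+uX_1)(1+uX_1')\big]^{-\sigma-n}=\Gamma(\sigma)\,(X_1X_1'R_1)^{-\sigma}.
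$$

The remaining factor is $\prod_iX_i^bX_i'^a\prod_{i<N}L_{-\sigma}(R_i,S_{i+1})$. A reflection of $y$ gives $L_{-\sigma}(R,S)=(R/S)^\sigma L_\sigma(R,S)$. The ratio of the two sides is therefore $\prod_{i\ge2}(X_iX_i'R_i/S_i)^\sigma=1$.

Now pair the identity with $\Psi_\lambda$ and $\Psi_\mu$, and use (b) and (c). For real indices all integrands are positive, so Tonelli's theorem gives (S4). Complex indices follow by the bound in (a). ∎

## III. Exact formula for the log-gamma polymer

Place i.i.d. weights on $\{1,\dots,N\}^2$ whose inverses have the Gamma law of shape $2\theta$. Take $N\ge3$ and $\theta>3$. Let $Z_1$ be the partition function of up-right paths from $(1,1)$ to $(N,N)$. Let $Z_2$ be that of two disjoint paths from $(1,1),(1,2)$ to $(N,N-1),(N,N)$.

By [10], $(Z_1,Z_2)$ has the law of $(e^{x_1},e^{x_1+x_2})$ under the probability density

$$
\Omega(x)^2=\Gamma(2\theta)^{-N^2}\,\Psi_{-\theta}(x)^2\,e^{-e^{-x_N}},\qquad\Omega>0.
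$$

Define $\mathcal E(a,b)=\langle\Omega,\mathcal M^{a,b}\Omega\rangle$ and

$$
H(z)=u^z\,\Gamma(\theta-z)^N\frac{\Gamma(a+z)}{\Gamma(b-z)},\qquad F(z)=\frac{H(z)}{\Gamma(\theta+z)^N}.
$$

**Proposition 3.** *Let $\operatorname{Re}a,\operatorname{Re}b>-\theta$ and $\operatorname{Re}(a+b)>0$. Then $\mathcal E(a,b)$ equals the series (S3) for this $F$, on any vertical lines with*

$$
\operatorname{Re}(z-v)=\tfrac12,\qquad-\theta<\operatorname{Re}v<\operatorname{Re}b,\qquad-\operatorname{Re}a<\operatorname{Re}z<\theta .
$$

*Proof.* **Step 1: analyticity.** In vertical strips, away from zeros and poles, Stirling's formula gives

$$
|F(v+s)/F(v)|\le C(1+|s|)^C(1+|v|)^{-2(N-1)\operatorname{Re}s}.\tag{S5}
$$

With Hadamard's inequality, this shows that the series converges, does not depend on the lines, and is analytic in $(a,b)$.

The series for $M^{a,b}$ gives $|M^{a,b}|\le C|r^ar'^b|(1+rr')$. Let $w=r^\omega(1+r)^{-n}$, with $\omega<\theta$ close to $\theta$ and $n$ large. Then $wM^{a,b}w$ is Hilbert–Schmidt. Also $\Omega/w\in L^2$, because $Z_1$ has finite moments of every real order below $2\theta$. Hence $\mathcal E$ is analytic too.

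The domain is convex, so it suffices to treat a real open subset. We take $a=\alpha+\vartheta$ and $b=\alpha-\vartheta>0$, with $\theta<\vartheta<\theta+1$.

**Step 2: an $N$-fold integral.** Since $\mathcal M^{a,b}$ commutes with functions of $x_N$, we have $\mathcal E=\Gamma(2\theta)^{-N^2}\langle\phi_1,\phi_2\rangle$, where

$$
\phi_1=\Psi_{-\theta-\vartheta}\,e^{-e^{-x_N}},\qquad
\phi_2=e^{\vartheta\sum x_i}\mathcal M^{a,b}\Psi_{-\theta}=\mathcal M^{\alpha,\alpha}\Psi_{\vartheta-\theta}.
$$

By (a) and (c), $\phi_1\in L^2$. By the semigroup property, $\|\phi_2\|^2$ is an instance of (S4) with $u\to2u$, so it is finite. Apply (d), computing the two transforms from (c) and (S4):

$$
\mathcal E=\int_{\operatorname{Re}z_i=-\vartheta}s_N(z)\,dz\prod_{i=1}^N\Gamma(-\theta-z_i)^N\frac{H(z_i)}{H(-\theta)}.\tag{S6}
$$

**Step 3: a finite determinant.** This step follows [13]. Let $\mathcal H_\beta$ be the Hardy space of the half-plane $\operatorname{Re}v>\beta$, and let $\Pi_\beta$ be the Cauchy projection onto it from its boundary line. Fix $\beta=-\theta+\frac14$. For $\Phi\in\mathcal H_\beta$ put

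$$
(\mathcal S\Phi)(v)=-\int_{\frac12+i\mathbb R}\frac{ds}{2\pi i}\,\frac\pi{\sin\pi s}\,\frac{F(v+s)}{F(v)}\,\Phi(v+s).
$$

Let $\mathcal P$ take the principal part at $v=-\theta$. Then $\mathcal{PS}$ has rank at most $N$. We claim that $\mathcal E=\operatorname{Det}(1+\mathcal{PS})$.

Replace $\Gamma(\theta+z)^N$ by $\prod_j\Gamma(z-\mu_j)$, with distinct $\mu_j$ near $-\theta$. Let $\mathcal P$ collect the principal parts at all the $\mu_j$. In the basis $1/(v-\mu_j)$, the matrix of $1+\mathcal{PS}$ is

$$
\frac1{F'(\mu_i)}\int_{\operatorname{Re}z=-\vartheta}\frac{dz}{2\pi i}\,\frac\pi{\sin\pi(\mu_i-z)}\,\frac{F(z)}{z-\mu_j}.
$$

The identity matrix has been absorbed by moving the contour across $z=\mu_i$. Apply Andréief's identity and the rational and trigonometric Cauchy determinants, together with $\Gamma(y)\Gamma(-y)=-\pi/(y\sin\pi y)$. The determinant of this matrix becomes

$$
\int s_N(z)\,dz\prod_{i,j}\Gamma(\mu_j-z_i)\prod_i\frac{H(z_i)}{H(\mu_i)}.
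$$

Letting $\mu_j\to-\theta$ gives (S6), which proves the claim.

**Step 4: the Fredholm series.** For the undeformed model, formulas on vertical lines were obtained differently in [14].

The series (S3) with $\operatorname{Re}v=\beta$ is the expansion of $\operatorname{Det}(1+\mathcal S\Pi_\beta)$, which equals $\operatorname{Det}(1+\Pi_\beta\mathcal S)_{\mathcal H_\beta}$. The operator $\mathcal S\Pi_\beta$ is trace class. Indeed, it is an absolutely convergent integral of operators (multiplication)×(Fourier multiplier). The first factor decays by (S5), and the second is an exponential on a half-line. The Birman–Solomyak criterion [16, Thm. 4.5] therefore applies.

The ratio

$$
g(v)=\frac{F(v+1)}{F(v)}=u\,\frac{(a+v)(b-1-v)}{(\theta+v)^N(\theta-1-v)^N}
$$

is rational, decays at infinity, and has no pole to the left of $-\theta$. Let $\chi=\Phi+\mathcal S\Phi$. Shifting $s\to s+1$ across the pole at $s=1$ gives

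$$
(\mathcal S\Phi)(v)=-g(v)\,\chi(v+1).\tag{S7}
$$

On the strip $\beta<\operatorname{Re}v<-\theta+\frac32$, split $\chi=\chi_++\chi_-$. Here $\chi_+=\Pi_\beta\chi=(1+\Pi_\beta\mathcal S)\Phi$, and $\chi_-$ is analytic to the left.

Apply $\Pi_\beta$ to (S7), and move its contour to $\beta'=-\theta-\frac12$. The pole of $g$ contributes $\mathcal{PS}\Phi$. The term $g(v)\chi_-(v+1)$ is analytic to the left of $\beta'$, so $\Pi_{\beta'}$ annihilates it. Defining $V\Phi=\Pi_{\beta'}[g(v)\Phi(v+1)]$, we obtain

$$
(1+V)(1+\Pi_\beta\mathcal S)=1+\mathcal{PS}.
$$

The operator $V$ is trace class by the same criterion. It maps $\mathcal H_{\beta'-j}$ into $\mathcal H_{\beta'-j-1}$, with norm at most $\sup_{\operatorname{Re}v=\beta'-j-1}|g|$. This bound tends to zero as $j\to\infty$. Thus $V$ has spectral radius zero, and $\operatorname{Det}(1+V)=1$. Taking determinants and using Step 3 finishes the proof. ∎

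## IV. Continuum limit and proof of Theorem 1

**Convergence of the polymers.** Set $\theta=\sqrt{N/t}$. We use the theorem of Corwin and Nica [15]. Suppose the normalized weights have variance $\varsigma^2$ with $4N\varsigma^4\to t$, and their standardized squares are uniformly integrable. Then $Z_1/\overline{Z_1}$ and $Z_2/\overline{Z_2}$ converge in law to $Z$ and $Z^2p$, each divided by its mean.

Here $\varsigma^2=1/(2\theta-2)$, and [15] covers these weights. The convergence is joint, since their proof by $L^2$ convergence of chaos kernels applies to any linear combination.

Counting paths gives

$$
\overline{Z_1}=\binom{2N-2}{N-1}(2\theta-1)^{1-2N},\qquad
\overline{Z_2}=\Big[\binom{2N-4}{N-2}^2-\binom{2N-4}{N-1}^2\Big](2\theta-1)^{4-4N}.
$$

Let $\psi$ be the digamma function, so that $\psi(\theta)=\ln(\theta-\frac12)+\frac1{24\theta^2}+O(\theta^{-3})$. Then

$$
e^{2N\psi(\theta)}\overline{Z_1}\to\frac{e^{t/12}}{\sqrt{4\pi t}}=\overline Z,\qquad
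\frac{\overline{Z_2}}{(\overline{Z_1})^2}\to\frac1{2t}=\frac{\overline{Z^2p}}{(\overline Z)^2}.
$$

Consequently

$$
\big(e^{2N\psi(\theta)}Z_1,\;Z_2/Z_1^2\big)\Rightarrow(Z,p).\tag{S8}
$$

**Convergence of the determinants.** In Proposition 3 take $b=a^*$ and $\operatorname{Re}z=\frac14$, and replace $u$ by $u_N=ue^{2N\psi(\theta)}$. Then $\mathcal E(a,a^*)$ is the determinant $D_{N,a}(u)$ of Sec. I with symbol

$$
W_{N,a}(z)=\Big[e^{2\psi(\theta)z}\frac{\Gamma(\theta-z)}{\Gamma(\theta+z)}\Big]^N\frac{\Gamma(a+z)}{\Gamma(a^*-z)}.
$$

The first factor tends to $e^{tz^3/3}$. The series for $\psi$ gives $\operatorname{Re}\psi(x+ik)-\psi(x)\ge\frac12\ln(1+k^2/x^2)$. So on $z=\frac14+ik$ the first factor is at most

$$
C\big(1+k^2/(\theta+1)^2\big)^{-N/4}\le C(1+k^2)^{-2},
$$

uniformly for large $N$. The second factor is $O(|k|^{1/2})$. Dominated convergence in (S3) gives $D_{N,a}(u)\to D_a(u)$.

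For fixed $\operatorname{Re}a$, the functions $k\mapsto|a|^{-2ik}W_{N,a}(ik)$ have derivatives bounded on compact sets, uniformly in $N$ and $\kappa$. Removing the factor $|a|^{2z}$ from the symbol amounts to $u\to u|a|^2$. Lemma 1(ii) and (S2) then give

$$
0\le D_{N,a}(u)\le\frac C{u|a|^2}.\tag{S9}
$$

**Integration over $\kappa$.** For $a=\alpha+i\kappa$ we have $M^{a,a^*}=e^{-i\kappa(x_1-x_1')}M^{\alpha,\alpha}$. Thus $\mathcal E(a,a^*)$ is the Fourier transform in $\xi$ of

$$
\Xi(\xi)=\int\Omega(x_1+\xi,x_2,\dots)\,M^{\alpha,\alpha}(x_1+\xi,x_1)\,e^{-u_Ne^{x_2}}\,\Omega(x)\,dx .
$$

The bounds of Step 1 show that $\Xi$ is integrable and continuous. Its transform is integrable by (S9). Fourier inversion at $\xi=0$ yields

$$
\int\frac{d\kappa}{2\pi}\,D_{N,a}(u)=\overline{e^{-u_NZ_2/Z_1}\;r\,e^{-2r}I_{2\alpha-1}(2r)},\qquad r=\frac1{u_NZ_1}.
$$

Subtract the case $\alpha=\nu/2+1$ from the case $\alpha=\nu/2$, and use $r[I_{\nu-1}(2r)-I_{\nu+1}(2r)]=\nu I_\nu(2r)$. The resulting observable is bounded and continuous. Hence (S8) and (S9) allow the limit $N\to\infty$, which proves (1).

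Both integrands in Theorem 1 are nonnegative by Lemma 1(i). Integrate (1) against $du/u$, using Tonelli's theorem and

$$
\int_0^\infty\frac{dr}r\,e^{-p/r-2r}I_\nu(2r)=2I_\nu(2\sqrt p)K_\nu(2\sqrt p).
$$

This proves (2), which determines the law of $p$ by (3).

Finally, $e^{-2r}I_n(2r)$ is the $n$th Fourier coefficient of $y\mapsto e^{-4r\sin^2(y/2)}$. So (1) at integer $\nu$, together with its limit $\nu\to0$ after division by $\nu$, gives $\overline{e^{-uZp-w/(uZ)}}$ for all $u>0$ and $0\le w\le4$. This joint Laplace transform determines the law of $(Zp,1/Z)$. ∎

## V. Large time and proof of Theorem 2

Let $t\ge1$, $\ell=t^{1/3}$ and $\operatorname{Re}a\ge\alpha_0>0$. Constants may depend on $\alpha_0$ and on the orders of expansion, but not on $t$ or $a$. Write

$$
\ln\frac{\Gamma(a+z)\,\Gamma(a^*)}{\Gamma(a^*-z)\,\Gamma(a)}=c_1z+\varphi_a(z),\qquad\varphi_a=\sum_{j\ge2}c_jz^j .
$$

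Here $c_1=2\operatorname{Re}\psi(a)$, and for $j\ge2$

$$
c_j=\frac1{j!}\int_0^\infty\frac{\tau^{j-1}\big[(-1)^je^{-a\tau}-e^{-a^*\tau}\big]}{1-e^{-\tau}}\,d\tau .\tag{S10}
$$

We work in the strip $0\le\operatorname{Re}z\le\delta_0/\ell$, with $\delta_0=\min(\frac14,\frac{\alpha_0}2)$. There $|\varphi_a''|\le C$, and $|\varphi_a^{(j)}|\le C\big((1+|z|)/|a|\big)^{j-1}$ for $j\ge2$.

Let $\mathsf h[\varphi]$ be defined like $h_a$, with symbol $W=e^{tz^3/3+\varphi}$. Then $\mathsf h[0]=h$ and $h_a=c_1+\mathsf h[\varphi_a]$. Derivatives of $\mathsf h$ are given by the chain rule, in which differentiating $B[W]$ in a direction $\phi$ produces $B[\phi W]$. Directions are taken imaginary on $i\mathbb R$, and the derivatives are then extended complex-linearly.

For fixed $q$, let $\|\phi\|=\sup|\phi(z)|(1+\ell|z|)^{-q}$ over the strip.

**Lemma 4.** *At $\varphi=\lambda\varphi_a$ with $0\le\lambda\le1$, and for $n\ge1$,*

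$$
|\mathsf h^{(n)}(\phi_1,\dots,\phi_n)|\le C\ell\prod_i\|\phi_i\| .
$$

*Proof.* Since $|\operatorname{Re}\varphi(\delta+ik)|\le C\delta(\delta+|k|)$, we have $|W(\delta+ik)|\le Ce^{-t\delta k^2/2}$ in the strip. Put $u=e^{\ell s}$ and $s_\pm=\max(\pm s,0)$. Use (S1) with $\delta=\delta_0/(\ell(1+s_+))$. For $j\ge0$ this gives

$$
\|B[\phi_1\cdots\phi_jW]\|_2\le C(1+s_+)^Ce^{-\delta_0s_-}\prod_{i\le j}\|\phi_i\| .
$$

For $0\le X\le1$, the $j$th derivative of $\operatorname{Det}(1-X)$ in trace norm is at most $\operatorname{Det}(1-X)\,\|\Lambda^j(1-X)^{-1}\|$. This is the product of all but the $j$ smallest eigenvalues of $1-X$, so it is at most $e^{j-\operatorname{Tr}X}$.

Lemma 1(ii) gives $\operatorname{Tr}BB^*\ge s-R$. The $n$th derivative of $D$ is therefore bounded by $Ce^{-\delta_0|s|}\prod_i\|\phi_i\|$. Integrating with $du/u=\ell\,ds$ proves the lemma. ∎

**Expansion of $\mathcal G$.** For $\mathbf j=(j_1,\dots,j_n)$, let $|\mathbf j|=\sum j_i$ and $d_{\mathbf j}=\mathsf h^{(n)}(z^{j_1},\dots,z^{j_n})$ at $\varphi=0$. These coefficients play the role of the derivatives of the generalized Gibbs ensemble in [2]. By Lemma 4,

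$$
d_{\mathbf j}=O(t^{(1-|\mathbf j|)/3}).\tag{S11}
$$

Fix $J\ge6$ and take $q$ large. Then $\|\varphi_a\|\le C\ell^{-2}|a|^{-1}$. The Taylor remainder of $\varphi_a$ beyond degree $J$ has norm at most $C\ell^{-J-1}|a|^{-J}$. Taylor's formula in $\lambda$ gives

$$
h_a=h+c_1+\mathsf h^{(1)}(\varphi_a)+{\sum_{\mathbf j}}'\,\frac{d_{\mathbf j}}{n!}\prod_ic_{j_i}+O\big(\ell^{-J}|a|^{-(J+1)/2}\big).
$$

The primed sum runs over $n\ge2$, $j_i\ge2$ and $|\mathbf j|\le J$.

Insert this in (2). The term $c_1$ contributes $\int\frac{d\kappa}{2\pi}(1/a+1/a^*)=1$. For the linear term, note that

$$
\varphi_{a+1}-\varphi_a=\big[\ln(1+z/a)-z/a\big]-\big[\ln(1-z/a^*)+z/a^*\big].
$$

Each bracket has norm $O(|a|^{-2})$. It integrates to zero, by closing the contour of $a$ or $a^*$ to the right. Therefore

$$
\mathcal G(\nu)=1+{\sum_{\mathbf j}}'\,\frac{d_{\mathbf j}}{n!}\,\mathcal I_{\mathbf j}(\nu)+O\big(t^{-J/3}\nu^{(1-J)/2}\big),\qquad
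\mathcal I_{\mathbf j}=\int\frac{d\kappa}{2\pi}\Big[\prod_ic_{j_i}\Big]_a^{a+1}.\tag{S12}
$$

The functions $\mathcal I_{\mathbf j}$ do not depend on $t$. By Stirling's series, they have asymptotic expansions in $1/\nu$.

**The terms with $|\mathbf j|\le6$.** Three symmetries fix these terms.

- Replacing $W(z)$ by $1/W(-z)$ conjugates $A$ and preserves $D$. It changes the sign of the even powers of $z$, so $d_{23}=d_{222}=0$.
- The direction $z$ rescales $u$, and the direction $z^3$ shifts $t$. So $d_1=1$, $d_3=3h'$, $d_{33}=9h''$ and $d_{333}=27h'''$.
- The shift $z\to z+iy$ multiplies $A(r)$ by $e^{iyr}$ and preserves $D$. This is the statistical tilt symmetry. Differentiating it in a direction $\phi$ gives $t\,\mathsf h^{(2)}(z^2,\phi)+\mathsf h^{(1)}(\phi')=0$ at $\varphi=0$. Taking $\phi=iz^2$, and $\phi=iz^4e^{\epsilon z^2}$ with $\epsilon\downarrow0$, gives $d_{22}=-2/t$ and $d_{24}=-12h'/t$.

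Parseval's identity applied to (S10) gives

$$
\mathcal I_{ij}=\frac{(-1)^i+(-1)^j}{i!\,j!}\int_0^\infty e^{-\nu\tau}\tau^{i+j-2}\coth\frac\tau2\,d\tau .
$$

Hence, for each fixed $\nu>0$,

$$
1-\mathcal G(\nu)=\int_0^\infty e^{-\nu\tau}\Big[\frac{\tau^2}{2t}+\Big(\frac{h''}4+\frac{h'}{2t}\Big)\tau^4\Big]\coth\frac\tau2\,d\tau+O(t^{-2}).\tag{S13}
$$

**Integer moments.** All moments of $p$ are finite, so $\mathcal J$ is smooth. By (3) and Watson's lemma, $\mathcal G(\nu)\sim\sum_n\mathcal J^{(n)}(0)\,\nu^{-n}$ at large $\nu$.

Compare this with (S12) for large $J$. For $n\ge1$, each $\mathcal J^{(n)}(0)$ is a finite linear combination of the $d_{\mathbf j}$, with coefficients independent of $t$. By (S11), the terms with $|\mathbf j|\ge7$ are $O(t^{-2})$. So each Taylor coefficient of $-\mathcal J'(\tau)$ equals that of the function multiplying $e^{-\nu\tau}$ in (S13), up to $O(t^{-2})$.

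Expand $J_0$ in (3), put $S=2\sinh\frac\tau2$, and cancel the factor $\coth\frac\tau2$. Coefficient by coefficient,

$$
\sum_{m\ge1}(-1)^{m-1}\frac{m\,\overline{p^m}}{m!^2}\,S^{2m}=\frac{\tau^2}{2t}+\Big(\frac{h''}4+\frac{h'}{2t}\Big)\tau^4+O(t^{-2}).
$$

The classical series $\cosh y\tau=\sum_m\frac{S^{2m}}{(2m)!}\prod_{j=0}^{m-1}(y^2-j^2)$ gives, at orders $y^2$ and $y^4$,

$$
\frac{\tau^2}2=\sum_{m\ge1}(-1)^{m-1}\frac{(m-1)!^2}{(2m)!}S^{2m},\qquad
\frac{\tau^4}{24}=-\sum_{m\ge1}(-1)^{m-1}\frac{(m-1)!^2}{(2m)!}\,\zeta_m\,S^{2m}.
$$

This proves the first form of (4).

The Tracy–Widom limit [1] gives $h(t)/t^{1/3}\to\overline{\chi_2}$. The mean converges because of (S2) and the bounds in the proof of Lemma 4. By (S11), $h'''=O(t^{-8/3})$, so this limit may be differentiated twice. Then $6h''+12h'/t\simeq\frac83\overline{\chi_2}\,t^{-5/3}$, which is the second form of (4).

**Tail and real moments.** For real $m>0$, the Mellin transform of $K_0^2$ gives

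$$
\int_0^\infty p^{m-1}\,2K_0(2\sqrt p)^2\,dp=\gamma_m .
$$

Let $P_t$ be the law of $p$. By (4), the integer moments of the finite measures $t\,p\,P_t(dp)$ converge to those of $2K_0(2\sqrt p)^2dp$. This limit is determined by its moments, since $\gamma_m\le\Gamma(m)^2$ implies Carleman's condition on the half-line. The measures therefore converge weakly. This proves the tail in (5), and the moments for $m\ge1$.

For $0<m<1$, choose $0<\nu<m$. The function $1-2\nu I_\nu(2\sqrt p)K_\nu(2\sqrt p)$ is positive by (3). It behaves as $p^\nu\,\Gamma(1-\nu)/\Gamma(1+\nu)$ at zero and tends to $1$ at infinity. Thus (S13) gives $t\,\overline{\min(p^\nu,1)}\le C$.

The region $p<\epsilon$ then contributes at most $C\epsilon^{m-\nu}$ to $t\,\overline{p^m}$, and weak convergence handles the rest. ∎
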